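\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\ee{\varepsilon}
\def\esp{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\VV{{\cal V}}
\def\Un{{\bf 1}}
\def\hZ{{\widehat Z}}
\def\tr{{\rm tr}\,}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\fin}{\hfill$\Box$\vspace{3mm}}

\begin{document}

\begin{center}
\huge
{\bf Small ball estimates in $\Phi$-variation for all L\'evy processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
\noindent
Let $Z$ be any L\'evy process in $\R^d$, and let $\|\cdot\|_\Phi$ be the strong variation semi-norm on $[0,1]$ attached to any convex gauge $\Phi$. We determine $-\log\pb[\|Z\|_\Phi\le\ee]$ for every $\ee>0$, up to constants in the value and in the radius which depend only on $d$. The answer is the sum of two terms, one given by an integral of Khintchine's type and the other by a Chernoff bound. No symmetry, scaling or regularity is assumed. We deduce that $\|Z\|_\Phi$ is finite if and only if $Z_t=O(\Phi^{-1}(t))$ at the origin. In particular, a real L\'evy process has finite $2$-variation if and only if its truncated variance at level $r$ is $O(1/\log\log(1/r))$. We also show that the joint law of a real random walk and of its $p$-variation obeys a closed recursion of Wiener--Hopf type, which leads to a formula for the small ball constants of stable processes.
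\end{abstract}

\vspace{4mm}

\noindent
{\bf Keywords:} Esscher transform - L\'evy processes - $\Phi$-variation - Small ball probabilities - Upper functions.

\vspace{2mm}

\noindent
{\bf MSC 2020:} 60G51, 60G17, 60F99

\section{Introduction}

For a real strictly $\alpha$-stable process $Z$ and its strong $p$-variation, $p>\alpha$, Simon \cite{Si3} proved that $\ee^{\gamma}\log\pb[\|Z\|_p\le\ee]$ has a finite negative limit, with $\gamma=p\alpha/(p-\alpha)$ outside the monotone case. This extended the estimates of Taylor \cite{Ta1} and Mogul'ski\u{\i} \cite{Mo} for the uniform norm. It was also a test case for the programme of Lifshits and Simon \cite{LiSi}, who asked for principles covering whole classes of processes and norms, and who singled out lower bounds for processes with jumps as the missing part. The proof in \cite{Si3} needs exact self-similarity, and even the effect of a linear drift was left open there.

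For general L\'evy processes, Aurzada and Dereich \cite{AD} found the order of the small ball probabilities in dimension one and under the uniform norm. In $p$-variation, a criterion for these probabilities to be positive was given in \cite{Si2} for $p<2$, but we know of no general estimate. Even the prior question, whether the variation is finite, has a gap. It was settled by Bretagnolle \cite{Bre} for $1<p<2$, and the answer is always yes for $p>2$ \cite{Lep}. Other gauges than powers were treated by Taylor \cite{Ta2} for Brownian motion and by Fristedt and Taylor \cite{FT} for stable processes. We know of no criterion for a general L\'evy process and a general gauge, nor for $p=2$, which is the border of Young's integration theory.

This paper answers both questions for every L\'evy process in $\R^d$ and every convex gauge $\Phi$. We prove that
\begin{equation}\label{intro}
-\log\pb[\|Z\|_\Phi\le\ee]\;\approx\; G(\ee)+J(\ee),
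\end{equation}
with constants depending on $d$ only. The first term is the price of damping the oscillations: $1/G(\ee)$ is the time $T$ at which
$$\int_0^T\pb\big[|\hZ_t|>\ee\,\Phi^{-1}(t)\big]\,\frac{dt}{t}$$
reaches $1$, where $\hZ$ is the symmetrization of $Z$. Such integrals go back to Khintchine's test for upper functions \cite{Kh}. The second term is the price of removing large jumps and cancelling the drift. It is the Chernoff bound for the pair formed by $Z_1$ and the sum of the $\Phi$-sizes of the jumps, and it can be omitted when $Z$ is symmetric. The uniform norm and all $p$-variations, $p\ge1$, are special cases.

The upper bound on the probability uses Vitali's covering lemma, as in \cite{Ta2}. For the lower bound we start from an exponential change of measure, as in \cite{AD}, but with a second parameter which penalizes the jumps. We then count oscillations as in \cite{Lep}, keeping only those which are completed too fast. Finally, the tilted process has to be held in a tube. The usual choice of signs \cite{Mo, Si3} gives no uniform bound for a skewed and possibly degenerate process in $\R^d$. We replace it by a universal estimate: a centered random walk with steps bounded by $1$ stays in the ball of radius $2d$ during $n$ steps with probability at least $(d+1)^{-n}$. Its proof adds an entropy constraint to the rounding method of B\'ar\'any and Grinberg \cite{BG}.

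We also return to the exact law of the $p$-variation, which is studied in \cite{Gr, Si3}. For a real random walk we find a closed recursion, in the spirit of Spitzer's identity for the maximum \cite{Sp}. It expresses the constants of \cite{Si3} as suprema of explicit integrals. We do not obtain these constants in closed form, and (\ref{intro}) gives orders of magnitude only.

\section{Preliminaries and statement of the results}

\subsection{L\'evy processes and their strong $\Phi$-variation}

Let $Z$ be a c\`adl\`ag L\'evy process in $\R^d$ with Gaussian covariance $A$, L\'evy measure $\nu$ and drift $b$, relative to the truncation $\Un_{\{|x|\le1\}}$; see \cite{sato}. We set $\hZ=Z-Z'$, where $Z'$ is an independent copy of $Z$, and
$$h(r)=\frac{\tr A}{r^2}+\int\Big(1\wedge\frac{|x|^2}{r^2}\Big)\,\nu(dx),\qquad r>0.$$

A {\em gauge} is a convex function $\Phi:[0,\infty)\to[0,\infty]$ which is continuous on $[0,1]$ and infinite on $(1,\infty)$, with $\Phi(0)=0$ and $\Phi(1)\le1$. We write $\Phi(x)$ for $\Phi(|x|)$. For a c\`adl\`ag function $f$ and an interval $I$, put
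$$\VV_\Phi(f;I)=\sup_{t_0<\dots<t_m\in I}\ \sum_{j=1}^m\Phi\big(f(t_j)-f(t_{j-1})\big),\qquad
\|f\|_\Phi=\inf\{\ee>0:\ \VV_\Phi(f/\ee)\le1\},$$
where $I=[0,1]$ when it is omitted. This is a semi-norm lying between the oscillation and the total variation, and $\|f\|_\Phi\le\ee$ if and only if $\VV_\Phi(f/\ee)\le1$. The values of a Young function above the level $1$ do not affect the semi-norm, so our normalization only changes it by a constant factor. Taking $\Phi(r)=r^p$ on $[0,1]$ gives the strong $p$-variation $\|f\|_p$. Taking $\Phi=0$ on $[0,1]$ gives the oscillation, which is equivalent to the uniform norm when $f(0)=0$.

The inverse $\psi(t)=\max\{r:\Phi(r)\le t\}$, $t>0$, is positive, nondecreasing and concave. We shall use the following consequences of convexity:
\begin{equation}\label{conv}
\Phi(r/c)\le\Phi(r)/c\quad\mbox{and}\quad\psi(t/c)\ge\psi(t)/c\qquad\mbox{for } c\ge1,
\end{equation}
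\begin{equation}\label{inv}
r>\psi(t)\iff\Phi(r)>t,\qquad\mbox{and in that case}\quad t\,r\le\psi(t)\,\Phi(r).
\end{equation}
In particular $\VV_\Phi(f)\le c$ implies $\|f\|_\Phi\le c$ when $c\ge1$. Unless otherwise stated, $C,C_1,\dots$ are constants in $[1,\infty)$ which depend only on $d$, and $C$ may change from line to line.

\subsection{The small ball estimate}

Set $\varphi(\ee)=-\log\pb[\|Z\|_\Phi\le\ee]\in[0,\infty]$. Define
$$I_\ee(T)=\int_0^T\pb\big[|\hZ_t|>\ee\,\psi(t)\big]\,\frac{dt}{t},\qquad G(\ee)=\inf\{k\ge1:\ I_\ee(1/k)\le1\},$$
with $\inf\emptyset=\infty$. A finite infimum is attained. For $\eta\in\R^d$ and $z\ge0$, let
$$\Lambda_\ee(\eta,z)=b\cdot\eta+\frac{\eta\cdot A\eta}{2}+\int\Big(e^{\eta\cdot x-z\Phi(x/\ee)}\Un_{\{|x|\le\ee\}}-1-\eta\cdot x\,\Un_{\{|x|\le1\}}\Big)\nu(dx),$$
which belongs to $[-\infty,\infty)$. By the exponential formula,
\begin{equation}\label{expo}
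e^{\Lambda_\ee(\eta,z)}=\esp\Big[\exp\Big(\eta\cdot Z_1-z\sum_{t\le1}\Phi(\Delta Z_t/\ee)\Big)\,;\ \sup_{t\le1}|\Delta Z_t|\le\ee\Big].
\end{equation}
Finally, put
$$J(\ee)=\sup_{\eta\in\R^d,\ z\ge0}\big\{-\Lambda_\ee(\eta,z)-z-\ee|\eta|\big\}\in[0,\infty].$$
Both $G$ and $J$ are nonincreasing. Our main result is the following.

\begin{theorem}\label{main}
Let $F=G+J$. There is a constant $C$, depending only on $d$, such that for every L\'evy process in $\R^d$, every gauge and every $\ee>0$,
$$C^{-1}F(C\ee)-1\;\le\;-\log\pb[\|Z\|_\Phi\le\ee]\;\le\;C\,F(\ee/C).$$
If $Z$ is symmetric, the same holds with $F=G$.
\end{theorem}

The term $J$ is given in terms of the triplet. For the classical semi-norms other than the $2$-variation, $G$ can be read from the triplet as well.

\begin{corollary}\label{explicit}
{\rm (a)} For the $p$-variation with $p\ge1$ and $p\ne2$, Theorem \ref{main} holds with $C=C(d,p)$ and with $G$ replaced by
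$$G_p(\ee)=\inf\Big\{k\ge1:\ \int_0^{1/k}h(\ee t^{1/p})\,dt\le1\Big\}.$$
{\rm (b)} For the oscillation, and hence for the uniform norm, it holds with $G$ replaced by $1+h$.
\end{corollary}

For $d=1$, part (b) is a variant of the theorem of \cite{AD}.

\subsection{Finiteness of the variation}

\begin{theorem}\label{finite}
The following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\|Z\|_\Phi<\infty$ a.s.;
\item[{\rm (ii)}] $\limsup_{t\downarrow0}|Z_t|/\psi(t)<\infty$ a.s.;
\item[{\rm (iii)}] $I_\ee(1)<\infty$ for some $\ee>0$.
\end{itemize}
If they fail, then $\|Z\|_\Phi=\infty$ a.s.
\end{theorem}

Thus a property of the whole path is decided by the growth at one fixed time, and every test for upper functions becomes a test for the variation. For Brownian motion one recovers Taylor's gauge $r^2/\log\log(1/r)$. The critical power is settled as follows.

\begin{corollary}\label{two}
A real L\'evy process has finite $2$-variation on $[0,1]$ if and only if $A=0$ and
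$$\limsup_{r\downarrow0}\ \log\log(1/r)\int_{|x|\le r}x^2\,\nu(dx)<\infty .$$
\end{corollary}

\subsection{The law of the $p$-variation in dimension one}

Let $S$ be a real random walk started at $0$, let $p\ge1$, and put
$$V(i,j)=\max_{i=t_0<\dots<t_m=j}\ \sum_{l=1}^m|S_{t_l}-S_{t_{l-1}}|^p,\qquad V(i,i)=0.$$
Let $q_n$ be the law of $(S_n,V(0,n))$. This pair is not a Markov chain in general, but its one-dimensional distributions satisfy a closed system. For a finite signed measure $R$ on $\R\times\R^+$, let $\Pi R$ be its image under the map $(x,v)\mapsto(x,v\vee|x|^p)$.

\begin{theorem}\label{law}
Let $c_1=q_1$ be the law of $(S_1,|S_1|^p)$. Then the measures $q_n$, $n\ge2$, are given by the recursion
$$R_n=\sum_{l=1}^{n-1}c_l*q_{n-l},\qquad q_n=\Pi R_n,\qquad c_n=q_n-R_n.$$
Moreover, $c_n$ is carried by $\{v\le|x|^p\}$.
\end{theorem}

In other words, the series $\delta_0+\sum q_nu^n$ lives above the curve $v=|x|^p$, and its convolution inverse $\delta_0-\sum c_nu^n$ lives below it. The next three sections contain the proofs. Applications to stable processes are given in Section 6.

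\section{Proof of Theorem \ref{main}}

We use freely L\'evy's maximal inequality for symmetric processes, and the bound $\pb[|X|>a]\le2\,\pb[|X+Y|>a]$ for $Y$ symmetric and independent of $X$. Given $T\in(0,1]$, we write
$$t_i=2^{-i}T,\qquad\Sigma_\ee(T)=\sum_{i\ge0}\pb\big[|\hZ_{t_i}|>\ee\,\psi(t_i)\big].$$

\subsection{Two lemmas on the growth at the origin}

\begin{lemma}\label{khin}
{\rm (a)} We have $\Sigma_{2\ee}(T)/6\le I_\ee(T)\le2\,\Sigma_{\ee/2}(T)$.

\noindent{\rm (b)} If $I_1(T)\le1$, then $t\,h(\psi(t))\le C$ for all $t\le T$, and $\int(\Phi(x/2)\wedge T)\,\nu(dx)\le C$.
\end{lemma}

\pf (a) For $u\in[t_{i+1},t_i]$ we have $\psi(t_i)/2\le\psi(u)\le\psi(t_i)$, so that
$$\pb[|\hZ_{t_i}|>2\ee\psi(t_i)]\le2\,\pb[|\hZ_{t_{i+1}}|>\ee\psi(t_i)]\le4\,\pb[|\hZ_u|>\ee\psi(u)]$$
and $\pb[|\hZ_u|>\ee\psi(u)]\le2\,\pb[|\hZ_{t_i}|>\ee\psi(t_i)/2]$. Integrate against $du/u$ and sum over $i$.

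(b) Let $t\le T$ and $r=\psi(t)$. Since $I_1(T)\le1$, some $u\in[e^{-4}t,t]$ satisfies $\pb[|\hZ_u|>r]\le1/4$. For $|\xi|\le1/(2r)$ we get $\esp\cos(\xi\cdot\hZ_u)\ge\frac34\cos\frac12-\frac14>e^{-1}$, that is,
$$u\Big(\xi\cdot A\xi+2\int(1-\cos\xi\cdot x)\,\nu(dx)\Big)\le1.$$
Averaging over the ball $|\xi|\le1/(2r)$ gives $t\,h(r)\le C$.

Next, let $a(t)=\nu(|x|>2\psi(t))$. If $\hZ$ has a jump larger than $2\psi(t)$ before time $t$, then $\sup_{s\le t}|\hZ_s|>\psi(t)$. Hence $1-e^{-2ta(t)}\le2\,\pb[|\hZ_t|>\psi(t)]$. Since $ta(t)\le C$ by the first part, we obtain $ta(t)\le C\,\pb[|\hZ_t|>\psi(t)]$, and so $\int_0^Ta(t)\,dt\le C$. By (\ref{inv}), this is the second claim. \fin

\begin{lemma}\label{cover}
Let $X$ be a L\'evy process, $K\ge1$, and $\theta=\pb[\,|X_t|>K\psi(t)\mbox{ for some }t\in(0,T]\,]$. Then
$$\pb\big[\VV_\Phi(X;[0,2T])\ge K\theta T/10\big]\ge\theta/2.$$
\end{lemma}

\pf Let $E$ be the set of $s\in[0,T]$ such that $|X_{s+t}-X_s|>K\psi(t)$ for some $t\in(0,T]$. Its Lebesgue measure $|E|$ is at most $T$ and has mean $\theta T$, so $|E|\ge\theta T/2$ with probability at least $\theta/2$. By (\ref{conv}) and (\ref{inv}), each corresponding interval $[s,s+t]$ satisfies $\Phi(X_{s+t}-X_s)\ge Kt$. These intervals cover $E$. By Vitali's lemma, a disjoint subfamily has total length at least $|E|/5$. \fin

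\subsection{The upper bound on the probability}

On the event $\{\|Z\|_\Phi\le\ee\}$, no jump exceeds $\ee$, $|Z_1|\le\ee$, and $\sum_{t\le1}\Phi(\Delta Z_t/\ee)\le1$. So (\ref{expo}) and Markov's inequality give
\begin{equation}\label{chernoff}
\varphi(\ee)\ge J(\ee).
\end{equation}

Now let $X=\hZ/(2\ee)$, so that $e^{-2\varphi(\ee)}\le\pb[\VV_\Phi(X)\le1]$. Put $K=5000$, suppose that $2\le k<G(16K\ee)$, and let $T=1/k$. Lemma \ref{khin}(a) gives $\sum_i\pb[|X_{t_i}|>4K\psi(t_i)]>1/2$. The variable $X_{t_i}$ is the sum of two copies of $X_{t_i}-X_{t_{i+1}}$. Hence the independent events
$$B_i=\{|X_{t_i}-X_{t_{i+1}}|>2K\psi(t_i)\}$$
satisfy $\sum\pb[B_i]>1/4$, and one of them occurs with probability at least $1/5$. On $B_i$ we have $|X_t|>K\psi(t)$ for $t=t_i$ or for $t=t_{i+1}$. By Lemma \ref{cover}, the variation of $X$ over an interval of length $2T$ is at least $KT/50$ with probability at least $1/10$.

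Take $n=\lfloor k/2\rfloor\ge k/4$ consecutive such intervals in $[0,1]$. By Hoeffding's inequality, outside an event of probability $e^{-n/200}$ this happens for at least $n/20$ of them, and then $\VV_\Phi(X)\ge K/4000>1$. Thus $\varphi(\ee)\ge k/1600$. It follows that $\varphi(\ee)\ge(G(16K\ee)-2)/1600$. Together with (\ref{chernoff}), this is the first inequality of Theorem \ref{main}.

\subsection{Confinement}

\begin{lemma}\label{walk}
Let $\xi_1,\dots,\xi_n$ be i.i.d. centered vectors in $\R^d$ with $|\xi_j|\le1$. Then
$$\pb\Big[\max_{m\le n}|\xi_1+\dots+\xi_m|\le2d\Big]\ge(d+1)^{-n}.$$
\end{lemma}

\pf The event is closed. Approximating $\xi_j$ by conditional expectations on finite $\sigma$-fields, we may therefore suppose that its law has finite support. The centered probability measures on a finite set form a polytope defined by $d+1$ equations, whose vertices have at most $d+1$ atoms. The law of $\xi_j$ is a mixture of vertices. After conditioning, it is enough to treat independent centered $\xi_j$ whose laws $w_j$ have at most $d+1$ atoms each.

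For probability measures $u_j$ carried by the support of $w_j$, define the cost
$${\cal E}=\sum_{j=1}^n\sum_xu_j(x)\log\frac1{w_j(x)}.$$
Start from $u_j=w_j$, so that ${\cal E}\le n\log(d+1)$. We modify the $u_j$ in $n$ stages, never enlarging a support and never increasing the cost. At the end of stage $m$ we require that $u_j=w_j$ for $j>m$, that the means of $u_1,\dots,u_m$ add up to $0$, and that at most $d$ of $u_1,\dots,u_m$ are not Dirac masses.

At the beginning of stage $m$ the first two conditions hold, because $w_m$ is centered. Suppose that $d+1$ of $u_1,\dots,u_m$ are not Dirac masses. Choose two atoms $x_j\ne x_j'$ in each of them, and a nontrivial relation $\sum a_j(x_j-x_j')=0$. Replace $u_j$ by $u_j+sa_j(\delta_{x_j}-\delta_{x_j'})$. This preserves the sum of the means, and the cost is affine in $s$. Move $s$ in a direction in which the cost does not increase, until an atom disappears. After finitely many such moves the third condition holds.

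After stage $n$, let $x_j^*$ be an atom of $u_j$ for which $w_j$ is largest. Then $\prod_jw_j(x_j^*)\ge e^{-{\cal E}}\ge(d+1)^{-n}$. If $\bar u_j^m$ is the mean of $u_j$ at the end of stage $m$, then
$$\sum_{j\le m}x_j^*=\sum_{j\le m}(x_j^*-\bar u_j^m).$$
The right-hand side has at most $d$ nonzero terms, each of norm at most $2$. \fin

\begin{lemma}\label{tube}
Let $M$ be a centered L\'evy process with jumps bounded by $r$, such that $\esp|M_1|^2\le nr^2$ for some $n\ge1$. Then $\pb[\sup_{t\le1}|M_t|\le Cr]\ge e^{-Cn}$.
\end{lemma}

\pf We may take $r=1$ and $n$ an integer. Put $R=4(d+1)$, $\tau_0=0$ and
$$\tau_{j+1}=\inf\{t>\tau_j:\ |M_t-M_{\tau_j}|>R\}\wedge(\tau_j+1/n).$$
The increments $M_{\tau_{j+1}}-M_{\tau_j}$ are i.i.d., centered and bounded by $R+1$. By Lemma \ref{walk}, with probability at least $(d+1)^{-2n}$ we have $|M_t|\le(2d+1)(R+1)$ for all $t\le\tau_{2n}$. On the other hand, $\pb[\tau_1<1/n]\le R^{-2}$ by Doob's inequality. If $\tau_{2n}<1$, then at least $n$ of the first $2n$ steps are shorter than $1/n$. This has probability at most $4^nR^{-2n}\le\frac14(d+1)^{-2n}$. \fin

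\subsection{Two special cases}

In the next two lemmas $k\ge1$ is an integer, $T=1/k$, and $r_i=\psi(t_i)$. For an interval $I=(s,t]$ we write $f_I=f(t)-f(s)$.

\begin{lemma}\label{small}
Suppose that $I_1(T)\le1$. Let $M$ be a centered L\'evy process with Gaussian covariance $A$ and L\'evy measure $\pi$. Assume that $\pi\le8\nu$, that $\pi$ is carried by $\{|x|\le r_0\}$, and that $\int\Phi\,d\pi\le2$. Then $\pb[\|M\|_\Phi\le C]\ge e^{-Ck}$.
\end{lemma}

\pf By Lemma \ref{khin}(b), $\esp|M_1|^2\le8r_0^2h(r_0)\le Ckr_0^2$. By Lemma \ref{tube}, the event $B=\{\sup_{t\le1}|M_t|\le C_1r_0\}$ has probability at least $e^{-C_1k}$.

\vspace{2mm}

\noindent{\em Step 1: fast oscillations are rare.} Let $M_i^*=\sup_{t\le t_i}|M_t|$. Separate the jumps larger than $r_i$. Doob's inequality, Lemma \ref{khin}(b) and (\ref{inv}) give
$$\esp M_i^*\le2\big(8t_ir_i^2h(r_i)\big)^{1/2}+2t_i\int_{|x|>r_i}|x|\,\pi(dx)\le Cr_i.$$
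Fix $a\ge\max(C_1,32)$, depending only on $d$, such that $\pb[M_i^*\ge ar_i/2]\le1/20$ for all $i$. Put $p_i=\pb[M_i^*\ge ar_i]\le1/20$, and let $M'$ be an independent copy of $M$. Since $\pi\le8\nu$, the variable $\hZ_{8t}$ is distributed as the sum of $M_t-M_t'$ and of an independent symmetric vector. Therefore
$$\tfrac{19}{20}\,p_i\le\pb\Big[\sup_{t\le t_i}|M_t-M_t'|>16r_i\Big]\le4\,\pb[|\hZ_{8t_i}|>16r_i]\le32\,\pb[|\hZ_{t_i}|>2r_i].$$
By Lemma \ref{khin}(a), $D=\sum_i(p_i+2^{-i})$ is bounded by a numerical constant.

\vspace{2mm}

\noindent{\em Step 2: counting them.} Cut $(0,1]$ into $1/t_i$ cells of length $t_i$. In each cell, starting from its left end, mark the successive times at which $M$ leaves the ball of radius $ar_i$ around its position at the previous mark. The numbers of marks in the cells are independent, and each is at least $m$ with probability at most $p_i^m$. Let $N_i$ be their sum. For $0\le\lambda\le1$,
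$$\log\esp\,e^{\lambda N_i}\le\frac1{t_i}\cdot\frac{(e^\lambda-1)p_i}{1-ep_i}\le\frac{3\lambda p_i}{t_i}.$$
Put $U=\sum_it_iN_i$, $w_i=(p_i+2^{-i})/D$ and $\lambda_i=2^{-i}/(p_i+2^{-i})\le1$. Then $\sum w_i=1$ and $kU/D=\sum w_i\lambda_iN_i$. By H\"older's inequality,
$$\log\esp\,e^{kU/D}\le\sum_i\frac{3w_i\lambda_ip_i}{t_i}=\frac{3k}{D}\sum_ip_i\le3k.$$
Hence $\pb[U>C_2]\le\frac12e^{-C_1k}$ for a suitable $C_2$, and $B\cap\{U\le C_2\}$ has probability at least $\frac12e^{-C_1k}$.

\vspace{2mm}

\noindent{\em Step 3: the variation.} It remains to show that $\VV_\Phi(M/8a)\le1+U$ on $B$. Fix a partition. The intervals $I$ with $\Phi(M_I/8a)\le|I|$ contribute at most $1$. Consider any other interval. On $B$ we have $|M_I|/8a\le r_0$, so there is $i\ge0$ such that
$$t_{i+1}<\Phi(M_I/8a)\le t_i.$$
Then $|I|<t_i$, and $|M_I|>8ar_{i+1}\ge4ar_i$. The interval $I$ meets at most two cells of length $t_i$. On one of the pieces the increment exceeds $2ar_i$, so that piece contains a mark. Thus at most $N_i$ intervals correspond to the index $i$, and each contributes at most $t_i$. \fin

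\begin{lemma}\label{poisson}
Let $N$ be a compensated compound Poisson process whose L\'evy measure $\pi$ has total mass at most $6k$ and satisfies $\int\Phi\,d\pi\le2$. Then $\pb[\|N\|_\Phi\le C]\ge e^{-Ck}$.
\end{lemma}

\pf The measure $\pi$ is carried by the unit ball. Put $\rho_i=2^ir_0$, and sort the jumps into finitely many classes: class $0$ is $\{|x|\le\rho_0\}$, and class $i\ge1$ is $\{\rho_i/2<|x|\le\rho_i\}$. Let $\lambda_i$ be the mass of class $i$, and $N^i$ the compensated sum of its jumps. Let $E_i$ be the event that $\sup_{t\le1}|N_t^i|\le C_3\rho_i$ and that $N^i$ has at most $C_3\lambda_i$ jumps in $[0,1]$.

For $C_3$ large enough, $\pb[E_i]\ge e^{-C\lambda_i}$. Indeed, if $\lambda_i\le1$, then $E_i$ contains the event that there is no jump. If $\lambda_i>1$, combine Lemma \ref{tube} with the fact that a Poisson variable of mean $\lambda_i$ exceeds $C_3\lambda_i$ with probability at most $e^{(e-1-C_3)\lambda_i}$. By independence, $E=\bigcap E_i$ has probability at least $e^{-Ck}$.

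Suppose that $E$ occurs, and let $I\subset(0,1]$ be an interval of length $\ell$. Let $i(I)$ be the highest class having a jump in $I$, and put $a=\max(\psi(\ell),\rho_{i(I)}/2)$. If $I$ contains no jump, put $a=\psi(\ell)$. The classes with $\rho_i\le2a$ contribute at most $8C_3a$ to $|N_I|$. The others have no jump in $I$, and contribute only their compensators. For those with $i\ge1$, the total is at most
$$\ell\int_{|x|>\psi(\ell)}|x|\,\pi(dx)\le2\psi(\ell),$$
by (\ref{inv}). If class $0$ is one of them, then $\psi(\ell)<\psi(T)$, so $\ell<T$, and it contributes at most $6k\ell\,\psi(T)\le6\psi(\ell)$ by (\ref{conv}). Hence $|N_I|\le C_4a$ with $C_4=8C_3+8$, and
$$\Phi(N_I/C_4)\le\ell+\Phi(\rho_{i(I)}/2),$$
the last term being absent if there is no jump. In a partition, at most $C_3\lambda_i$ intervals have $i(I)=i$. Therefore
$$\VV_\Phi(N/C_4)\le1+C_3\sum_i\lambda_i\Phi(\rho_i/2)\le1+C_3\Big(6kT+\int\Phi\,d\pi\Big)\le1+8C_3 .$$
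\fin

\subsection{End of the proof}

Replacing $Z$ by a multiple of itself, it is enough to show that $\varphi(C)\le C\,F(1)$. We may suppose that $F(1)$ is finite. Let $k=\lceil F(1)\rceil\le2F(1)$ and $T=1/k$, so that $I_1(T)\le1$ and $J(1)\le k$. Write $\Lambda=\Lambda_1$. Since $J(1)<\infty$, the integral $\int_{|x|\le1}\Phi\,d\nu$ is finite, and $\Lambda$ is finite and of class $C^1$ on $\R^d\times[0,\infty)$.

The function $-\Lambda(\eta,z)-2z-2|\eta|$ is nonnegative at the origin, and it is bounded above by $k-z-|\eta|$. So it attains its maximum at some point $(\eta,z)$, and at this point
\begin{equation}\label{opt}
z+|\eta|\le k,\qquad-\Lambda\le2k,\qquad|\nabla_\eta\Lambda|\le2,\qquad-\partial_z\Lambda\le2.
\end{equation}
Let $Y$ be a process on $[0,1]$ whose law has the density
$$\exp\Big(\eta\cdot Z_1-z\sum_{t\le1}\Phi(\Delta Z_t)-\Lambda\Big)\,\Un_{\{\sup_{t\le1}|\Delta Z_t|\le1\}}$$
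with respect to that of $Z$. By the exponential formula, $Y$ is a L\'evy process with Gaussian covariance $A$, mean $m=\nabla_\eta\Lambda$ at time $1$, and L\'evy measure $\tilde\nu=y\,\nu$, where
$$y(x)=e^{\eta\cdot x-z\Phi(x)}\Un_{\{|x|\le1\}}.$$
Moreover $\int\Phi\,d\tilde\nu=-\partial_z\Lambda\le2$. On a ball of radius $R$ the density is at most $e^{R|\eta|-\Lambda}$, so that
\begin{equation}\label{change}
\pb[\|Z\|_\Phi\le R]\ge e^{-(R+2)k}\,\pb[\|Y\|_\Phi\le R].
\end{equation}
A direct computation and (\ref{opt}) give
$$\frac{\eta\cdot A\eta}2+\int(y\log y-y+1)\,d\nu=\eta\cdot m+z\,\partial_z\Lambda-\Lambda\le4k.$$
The integrand is nonnegative, and it is at least $y$ when $y>8$. Hence $\tilde\nu(y>8)\le4k$. By (\ref{inv}), $\tilde\nu(|x|>\psi(T))\le2k$.

Let $N$ be the compensated sum of the jumps of $Y$ which fall in $\{y>8\}\cup\{|x|>\psi(T)\}$, and write
$$Y_t=mt+M_t+N_t.$$
The processes $M$ and $N$ are independent, and they satisfy the assumptions of Lemmas \ref{small} and \ref{poisson} respectively. The linear term has semi-norm at most $2$. Hence $\pb[\|Y\|_\Phi\le C]\ge e^{-Ck}$, and (\ref{change}) gives $\varphi(C)\le Ck$.

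Finally, let $Z$ be symmetric. We must bound $J$ in terms of $G$. Suppose that $G(1)<\infty$ and let $T=1/G(1)$. Let $C_5$ be the bound on $\int(\Phi(x/2)\wedge T)\,\nu(dx)$ in Lemma \ref{khin}(b), and take $\ee=2C_5$. By symmetry $\Lambda_\ee(\eta,z)\ge\Lambda_\ee(0,z)$, and by (\ref{conv})
$$-\Lambda_\ee(0,z)\le\nu\big(\Phi(x/2)>T\big)+\frac z{C_5}\int_{\Phi(x/2)\le T}\Phi(x/2)\,\nu(dx)\le\frac{C_5}T+z.$$
Thus $J(2C_5)\le C_5G(1)$, and the proof is complete. \fin

\subsection{Proof of Corollary \ref{explicit}}

Removing the jumps larger than $r$ and using Chebyshev's inequality, we get $\pb[|\hZ_t|>r]\le2t\,h(r)$. For the oscillation, $\psi\equiv1$, and this gives $G\le1+2h$. Lemma \ref{khin}(b) gives $h\le CG$, which proves (b).

For (a), put $H_\ee(T)=\int_0^Th(\ee t^{1/p})\,dt$, so that $I_\ee(T)\le2H_\ee(T)$. Conversely, suppose that $I_1(T)\le1$. We claim that $H_2(T)\le C(d,p)$. If $p>2$, then, because $r^2h(r)$ is nondecreasing, Lemma \ref{khin}(b) gives
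$$h(2t^{1/p})\le h(t^{1/p})\le C\,T^{-1}(T/t)^{2/p},\qquad t\le T,$$
and we integrate. If $p<2$, the first bound of Lemma \ref{khin}(b) forces $A=0$. The claim then follows from the second bound and from the inequality
$$\int_0^T(1\wedge r^2t^{-2/p})\,dt\le C(p)\,(r^p\wedge T).$$
Since $H_{c^{1/p}\ee}(T/c)=H_\ee(T)/c$, we obtain $G(C\ee)\le C\,G_p(\ee)$ and $G_p(C\ee)\le C\,G(\ee)$ with $C=C(d,p)$. \fin

\section{Proof of Theorem \ref{finite}}

The L\'evy--It\^o decomposition, together with the Schauder expansion of the Gaussian part, writes $Z$ as a series of independent processes of bounded variation. So $\{\|Z\|_\Phi<\infty\}$ is a tail event, and its probability is $0$ or $1$.

(i) $\Rightarrow$ (ii). If (ii) fails, then the upper limit is a.s. infinite by Blumenthal's law. Lemma \ref{cover} applies to $Z/\ee$ with $T=1/2$ and $\theta=1$, for all $K$ and $\ee$. Hence $\|Z\|_\Phi=\infty$ with probability at least $1/2$.

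(ii) $\Rightarrow$ (iii). If (iii) fails, then $\Sigma_\ee(1)=\infty$ for every $\ee$, by Lemma \ref{khin}(a). The independent events $\{|\hZ_{t_i}-\hZ_{t_{i+1}}|>\ee\psi(t_i)/2\}$ then have a divergent sum of probabilities, and they occur infinitely often. So $\limsup|\hZ_t|/\psi(t)=\infty$ a.s., which contradicts (ii).

(iii) $\Rightarrow$ (i). The function $G$ is finite for large $\ee$. By Lemma \ref{khin}(b), $\Phi(x/\ee_0)$ is $\nu$-integrable near the origin for some $\ee_0$. By (\ref{conv}) and dominated convergence, as $\ee\to\infty$,
$$-\partial_z\Lambda_\ee(0,0)=\int_{|x|\le\ee}\Phi(x/\ee)\,\nu(dx)\to0,\qquad\nabla_\eta\Lambda_\ee(0,0)=b+\int_{1<|x|\le\ee}x\,\nu(dx)=o(\ee).$$
Since $\Lambda_\ee$ is convex, for large $\ee$ the supremum defining $J(\ee)$ is attained at the origin, and it is finite. By Theorem \ref{main}, $\|Z\|_\Phi$ is finite with positive probability, hence a.s. \fin

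\noindent{\em Proof of Corollary \ref{two}.} Here $\psi(t)=\sqrt t$ for $t\le1$. If $A\ne0$, then $\pb[|\hZ_t|>\ee\sqrt t]$ is bounded below and (iii) fails. Suppose that $A=0$, and put $\sigma^2(r)=\int_{|x|\le r}x^2\nu(dx)$. Bertoin, Doney and Maller \cite{BDM} proved that a.s.
$$\limsup_{t\downarrow0}\frac{|Z_t|}{\sqrt t}=\inf\Big\{a>0:\ \int_0^1\exp\Big(-\frac{a^2}{2\sigma^2(r)}\Big)\frac{dr}r<\infty\Big\}.$$
If $\sigma^2(r)\log\log(1/r)$ is bounded near $0$, the integral converges for large $a$. Conversely, since $\sigma^2$ is nondecreasing, the integral is at least $\log(1/r)\exp(-a^2/2\sigma^2(r))$ for every $r<1$. So its convergence implies this boundedness. We conclude by Theorem \ref{finite}. \fin

\section{Proof of Theorem \ref{law}}

The proof rests on a deterministic inequality. A related monotonicity of optimal partitions is used in the algorithm of Butkus and Norvai\v sa \cite{BN}.

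\begin{lemma}\label{monge}
If $i\le i'\le j\le j'$, then $V(i,j)+V(i',j')\le V(i,j')+V(i',j)$.
\end{lemma}

\pf Choose optimal partitions $P$ of $[i,j]$ and $P'$ of $[i',j']$ with as many points as possible. If $a<b$ are consecutive points of one of them and $a<u<b$, then $S_u$ lies strictly between $S_a$ and $S_b$. Otherwise $u$ could be inserted without decreasing the sum.

If $P$ and $P'$ have a common point, exchange their parts after this point, and the inequality follows. If not, then $i<i'<j<j'$. Let $a<b$ be the consecutive points of $P$ surrounding $i'$, and let $a'<b'$ be the consecutive points of $P'$ surrounding $b$. Then $a<a'<b<b'$, and by the first remark the sequence $S_a,S_{a'},S_b,S_{b'}$ is monotone. By convexity,
$$|S_b-S_a|^p+|S_{b'}-S_{a'}|^p\le|S_{b'}-S_a|^p+|S_b-S_{a'}|^p.$$
Follow $P$ up to $a$ and then $P'$ from $b'$; follow $P'$ up to $a'$ and then $P$ from $b$. This gives partitions of $[i,j']$ and $[i',j]$ whose total is at least $V(i,j)+V(i',j')$. \fin

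For each path, define a signed measure on $\R^+$ by
$$\gamma_n=\sum_{0=t_0<\dots<t_m=n}(-1)^{m-1}\,\delta_{V(t_0,t_1)+\dots+V(t_{m-1},t_m)},$$
and put $c_n=\esp[\delta_{S_n}\otimes\gamma_n]$. This agrees with the statement for $n=1$. Sorting the partitions according to $t_{m-1}$ gives
$$\gamma_n=\delta_{V(0,n)}-\sum_{l=1}^{n-1}\gamma_l*\delta_{V(l,n)}.$$
By independence of the increments, $c_n=q_n-R_n$.

We claim that $\gamma_n$ is carried by $[0,|S_n|^p]$. If $V(0,n)=|S_n|^p$, this follows from the superadditivity of $V$. Otherwise there is $0<l<n$ such that $V(0,n)=V(0,l)+V(l,n)$. For $i\le l\le j$, put
$$\Delta(i,j)=V(i,j)-V(i,l)-V(l,j)\ge0.$$
Two applications of Lemma \ref{monge} give $\Delta(i,j)\le\Delta(0,j)\le\Delta(0,n)=0$. So adding the point $l$ to a partition, or removing it, changes the sign of the corresponding term of $\gamma_n$ and does not move its atom. Hence $\gamma_n=0$ in this case, and the claim holds.

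For $n\ge2$, the total mass of $\gamma_n$ is $\sum_m(-1)^{m-1}\binom{n-1}{m-1}=0$. The map defining $\Pi$ sends every atom of $\delta_{S_n}\otimes\gamma_n$ to the same point $(S_n,|S_n|^p)$, so $\Pi c_n=0$. Since $\Pi q_n=q_n$, we obtain $q_n=\Pi R_n$. \fin

\section{Final remarks}

\subsection{Stable processes with a drift}

In Section 6.1 of \cite{Si3} it is asked what happens when a drift is added. Theorem \ref{main} gives the rates, and shows that the exponent changes when $\alpha<1$.

\begin{prop}\label{drift}
Let $X$ be a real strictly $\alpha$-stable process with $\alpha\ne1$, let $Z_t=X_t+\mu t$ with $\mu\ne0$, and let $p>1\vee\alpha$. As $\ee\downarrow0$:
\begin{itemize}
\item[{\rm (a)}] if $\alpha>1$, then $-\log\pb[\|Z\|_p\le\ee]\asymp\ee^{-p\alpha/(p-\alpha)}$;
\item[{\rm (b)}] if $\alpha<1$ and $X$ has jumps of sign opposite to $\mu$, then
$$-\log\pb[\|Z\|_p\le\ee]\asymp\ee^{-p/(p-1)}\log(1/\ee).$$
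\end{itemize}
\end{prop}

In the remaining case with $\alpha<1$, the path is monotone and $\|Z\|_p\ge|\mu|$.

\vspace{2mm}

\pf Here constants may depend on $Z$ and $p$. By scaling, $G(\ee)=1\vee c\,\ee^{-p\alpha/(p-\alpha)}$. If $\alpha=2$, then $J$ is bounded and we are done. Let $\alpha<2$. Suppose that $y\ge0$ is bounded, equals $1$ near the origin, vanishes for $|x|>\ee$, and satisfies
$$\int|x|^py\,d\nu\le\ee^p,\qquad b+\int(y-\Un_{\{|x|\le1\}})\,x\,\nu(dx)=0.$$
The inequality $e^u\ge y(1+u-\log y)$ then gives $J(\ee)\le\int(y\log y-y+1)\,d\nu$. We take $y=1$ on $[-r,r]$, $y$ equal to a constant $y_0$ on one of $(r,2r]$ and $[-2r,-r)$, and $y=0$ elsewhere.

In case (a), let $r=c\,\ee^{p/(p-\alpha)}$ with $c$ small. The drift to be cancelled is $\mu-\int_{|x|>r}x\,\nu(dx)=O(r^{1-\alpha})$. If the jumps have only one sign, this drift has the opposite sign for small $r$. So a bounded $y_0$ suffices, and $J(\ee)=O(r^{-\alpha})$. This proves (a).

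In case (b), say $\mu<0$, let $r=c\,\ee^{p/(p-1)}$. The drift to be cancelled is $\mu+O(r^{1-\alpha})$. We take $y_0\asymp r^{\alpha-1}$ on $(r,2r]$, and get $J(\ee)=O(r^{-1}\log(1/r))$. This bound is larger than $G(\ee)$.

For the converse, put $\rho=\ee^{p/(p-1)}$ and $L=\theta\log(1/\rho)$, and choose $\eta=L/\rho$ and $z=|\mu|L/(2\rho)$. For $x=\rho u$,
$$\eta x-z|x/\ee|^p=L\,(u-|\mu|\,|u|^p/2).$$
This is positive only on a bounded interval $0<u<u_0$, and it is $O(L)$ there. For small $\theta>0$ we get
$$\Lambda_\ee(\eta,z)\le\mu\eta+e^{O(L)}\int_0^{\rho u_0}\eta x\,\nu(dx)=\mu\eta+o(L/\rho).$$
Hence $J(\ee)\ge(|\mu|/2-o(1))L/\rho$. \fin

\subsection{The small ball constant of a strictly stable process}

Let $Z$ be real and strictly $\alpha$-stable, not monotone, and let $p>1\vee\alpha$. It is shown in Section 4.2 of \cite{Si3}, by subadditivity and de Bruijn's theorem, that $\ee^{p\alpha/(p-\alpha)}\log\pb[\|Z\|_p\le\ee]$ tends to $-{\cal K}_{\alpha,p}$, where
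$${\cal K}_{\alpha,p}=\Big(\frac p\alpha-1\Big)\Big(\frac{\alpha\kappa}p\Big)^{\frac p{p-\alpha}},\qquad\kappa=\sup_{T>0}\Big\{-\frac1T\log\esp\,e^{-T^{p/\alpha}\|Z\|_p^p}\Big\}.$$
Let $q_n$ be given by Theorem \ref{law} for the walk $S_j=Z_j$. The sum of $p$-th powers maximized over the grid of mesh $1/n$ is distributed as $n^{-p/\alpha}V(0,n)$. It is at most $\|Z\|_p^p$, and it increases to $\|Z\|_p^p$ along the powers of $2$. Therefore
$$\kappa=\sup_{n\ge1,\ z>0}\Big\{-\frac1{n\,z^{\alpha/p}}\log\int e^{-zv}\,q_n(dx,dv)\Big\}.$$
Every term gives a positive lower bound on ${\cal K}_{\alpha,p}$, in the Brownian case too. The measure $q_n$ is obtained from $O(n^2)$ convolutions in the plane, instead of an $n$-dimensional integration.

For $\alpha<2$, it is conjectured in \cite{Si3} that ${\cal K}_{\alpha,p}$ equals the constant obtained by replacing $\|Z\|_p^p$ with $\sum_{t\le1}|\Delta Z_t|^p$. This is never the case. The sum is a stable variable and is at most $\|Z\|_p^p$, which is not stable by Theorem 2 of \cite{Si3}. So the two differ with positive probability. The term $T=1$ in the definition of $\kappa$ is then strictly larger than $-\log\esp\exp(-\sum_{t\le1}|\Delta Z_t|^p)$, which is the conjectured value of $\kappa$.

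\subsection{What remains open}

We have not proved that the normalized logarithms in Proposition \ref{drift} converge. In case (a) we expect the limit to be $-{\cal K}_{\alpha,p}$. It would also be interesting to know whether the recursion of Theorem \ref{law} can be solved explicitly in the Brownian limit.

\end{document}
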